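\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\hq}{/\!\!/}

\title{\bfseries Almost complex structures with \(n-1\) holomorphic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
Every almost complex structure on a closed manifold of real dimension \(2n\) is homotopic to one with \(n-1\) independent holomorphic functions near each point. The new Nijenhuis tensor is everywhere decomposable, hence of rank at most one, and it vanishes outside a prescribed ball. Thus no positive upper bound on the rank meets a topological obstruction. We carry the lifting theorem of Qian and Tang over the top cell and then correct one coordinate at a time. The number \(n-1\) cannot be raised for \(n=2\), nor in the relative form of the construction for any \(n\ge2\). Raising it on closed manifolds with \(n\ge3\) would solve Yau's problem on complex structures, which we leave open.
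\end{abstract}

\section{The normal form}\label{sec:normal}
\begin{theorem}\label{thm:main}
Let \((M,J_0)\) be a closed connected almost complex manifold of real dimension \(2n\ge4\), and let \(O\subset M\) be a nonempty open set. Then \(J_0\) is homotopic to an almost complex structure \(J\) which is integrable outside a compact subset of \(O\), and whose \((1,0)\)-forms have near every point a basis
\begin{equation}\label{eq:normal}
       dz_1,\ \dots,\ dz_{n-1},\ dz_n+a\,dt .
\end{equation}
Here the \(z_j\) are smooth complex-valued functions and \(a,t\) are smooth real-valued functions. In particular, \(J\) has \(n-1\) independent holomorphic functions near every point, and its Nijenhuis tensor has rank at most one everywhere.
\end{theorem}

Yau \cite[Problem~52]{yau} asked whether every compact almost complex manifold of real dimension at least six is complex. The six-sphere was settled by the construction that Alp\"oge obtained with Claude \cite{alpoge}; see Engel \cite{engel}. Two standard invariants divide the distance to integrability into steps. One is the number of independent local holomorphic functions, studied by Mu\v skarov \cite{muskarov,muskarov-survey}. The other is the rank of the Nijenhuis tensor. Each poses a graded version of Yau's problem: which of its values can be forbidden by the topology of a closed manifold? Theorem~\ref{thm:main} shows that, among lower bounds on the first invariant and upper bounds on the second, only integrability itself can be obstructed.

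Coelho, Placini and Stelzig \cite[Corollary~A.1]{cps} treated the opposite extreme. For \(n\ge5\), every almost complex structure is homotopic to one of rank \(n\) at all points. Sillari and Tomassini \cite{sillari-tomassini} construct structures of prescribed rank on particular parallelizable manifolds and determine the ranks of invariant structures on six-dimensional nilmanifolds. On open manifolds, Qian and Tang \cite[Theorem~A]{qian-tang} prove that every homotopy class contains an integrable structure, completing work of Gromov, Landweber, Adachi and Samuelsen. For a closed manifold their theorem gives integrability outside a ball, with no control inside it. The literature known to us contains no nontrivial bound on either invariant that holds at every point of an arbitrary closed almost complex manifold.

Section~\ref{sec:survey} lists the state of the problem and the results we quote. Section~\ref{sec:coframe} builds the coframe \eqref{eq:normal} from a holomorphic Haefliger structure on \(M\), and Section~\ref{sec:lift} supplies that structure.

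\subsection{The coframe and its Nijenhuis tensor}
We regard the Nijenhuis tensor as the bundle map
\[
 N_J:\Lambda^{1,0}\longrightarrow\Lambda^{0,2},\qquad \theta\longmapsto(d\theta)^{0,2},
\]
and its rank is the complex rank of this map. A function is holomorphic if its differential has type \((1,0)\). Such functions are independent if their differentials are linearly independent over \(\C\) at each point. In \eqref{eq:normal} the functions \(z_1,\dots,z_{n-1}\) are holomorphic and independent. Their differentials are killed by \(N_J\), while the last form has differential \(da\wedge dt\). If \(v\) is the last vector of the dual basis, then
\begin{equation}\label{eq:tensor}
                 N_J=(\bar\partial a\wedge\bar\partial t)\otimes v .
\end{equation}
This proves the last sentence of the theorem. It also says more than the bound on the rank. At each point, in suitable bases of the source and the target, at most one of the \(n\binom n2\) components of \(N_J\) is nonzero, and its value is a decomposable two-form.

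\textbf{Further consequences.} By \eqref{eq:tensor}, any pointwise condition on \(N_J\) that holds for all decomposable tensors can be met in every homotopy class. The level sets of \((z_1,\dots,z_k)\), \(1\le k\le n-1\), give local almost complex submanifolds of every intermediate dimension through every point. A generic structure has no proper ones of complex dimension greater than one \cite{kruglikov}.

\textbf{The last coordinate.} The construction also works relative to a boundary (Proposition~\ref{prop:coframe}). In that form its conclusion cannot be improved to integrability in any dimension \(2n\ge4\) (Proposition~\ref{prop:sharp}).

\section{Partial integrability on closed manifolds}\label{sec:survey}
The table shows what can be arranged in every homotopy class of almost complex structures on every closed \(2n\)-manifold.

\medskip
\noindent
\begin{tabular}{@{}p{.10\linewidth}@{\hspace{.03\linewidth}}p{.86\linewidth}@{}}
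\hline
\(n\) & \textbf{Holomorphic functions and rank}\\ \hline
\(1\) & Every almost complex structure is integrable.\\
\(2\) & The rank is automatically at most one. Theorem~\ref{thm:main} gives one holomorphic function near each point. Two are impossible in general, by Van de Ven's examples \cite{vandeven}.\\
\(n\ge3\) & Theorem~\ref{thm:main} gives rank at most one and \(n-1\) holomorphic functions. Rank zero, or \(n\) functions, would answer Yau's question.\\ \hline
\end{tabular}

\subsection{Haefliger structures}\label{sec:haefliger}
Let \(\Gamma_n\) be the groupoid of germs of local biholomorphisms of \(\C^n\), with the sheaf topology. A \emph{\(\Gamma_n\)-structure} on a space \(Z\) is given by an open cover \((Z_a)\), continuous charts \(h_a:Z_a\to\C^n\), and a continuous cocycle of germs \(\gamma_{ba}(z)\) taking \(h_a(z)\) to \(h_b(z)\). The derivatives of these germs define its \emph{normal bundle}. A \emph{concordance} is a structure on \(Z\times[0,1]\).

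Haefliger \cite{haefliger} showed that concordance classes are classified by a space \(B\Gamma_n\). Structures with trivialized normal bundle are classified by the homotopy fiber \(F_n\) of \(B\Gamma_n\to BU(n)\). He also showed that a structure on a compact smooth manifold \(Z\) is induced by a map from \(Z\) to a smooth manifold with a transversely holomorphic foliation of complex codimension \(n\). This manifold, the \emph{graph}, is glued from neighborhoods of the graphs of the \(h_a\) in \(Z_a\times\C^n\).

\begin{theorem}[Landweber and Adachi]\label{thm:adachi}
For every \(n\ge1\), the space \(F_n\) is \(n\)-connected \cite{landweber,adachi}.
\end{theorem}

Qian and Tang \cite[Theorem~B]{qian-tang} prove that every complex vector bundle of rank \(n\) over a complex of dimension at most \(2n-1\) is the normal bundle of a \(\Gamma_n\)-structure. A closed \(2n\)-manifold requires one more dimension. We prove the following in Section~\ref{sec:lift}.

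\begin{proposition}\label{prop:lift}
Let \(n\ge2\). Every complex vector bundle of rank \(n\) over a finite CW complex of dimension at most \(2n\) is the normal bundle of a \(\Gamma_n\)-structure.
\end{proposition}

\subsection{Three h-principles}\label{sec:hprinciples}
We use the following theorems of Gromov \cite{gromov} and of Smale and Hirsch, in the forms given in \cite[Sections~7.2, 8.2 and~18.4]{em}.
\begin{enumerate}
\item[(H1)] For an open first-order relation on maps \(M\to Q\) that is invariant under \(\operatorname{Diff}(M)\), every formal solution is homotopic to a genuine one near a given polyhedron of positive codimension. The homotopy can be taken \(C^0\)-small on the underlying maps, and fixed near a subpolyhedron near which the solution is already genuine.
\item[(H2)] If \(\dim S<m\), the space of immersions \(S\to\mathbb R^m\) is weakly equivalent to the space of formal immersions.
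\item[(H3)] For an open ample first-order relation, every formal solution is homotopic to a genuine one. Ampleness holds if the relation meets each principal affine subspace in the empty set or in the complement of an affine subspace of real codimension at least two.
\end{enumerate}

\section{The construction of the coframe}\label{sec:coframe}
Let \(Q\) be a manifold with a transversely holomorphic foliation \(\cF\) of complex codimension \(n\), and put \(\nu=TQ/T\cF\). Consider a smooth map \(f:M\to Q\) and a real bundle isomorphism \(\Phi:TM\to f^*\nu\). They define an almost complex structure \(J_\Phi=\Phi^{-1}i\Phi\). We call the pair \emph{holonomic} on an open set if \(\Phi\) is induced by \(df\) there. On such a set the transverse charts of \(\cF\) pull back to holomorphic coordinates for \(J_\Phi\).

\begin{proposition}\label{prop:coframe}
Let \(M\) be a compact \(2n\)-manifold, and let \((f,\Phi)\) be holonomic near the possibly empty boundary. Then \(J_\Phi\) is homotopic, relative to a neighborhood of \(\partial M\), to a structure which has the form \eqref{eq:normal} near every point and is integrable outside finitely many disjoint smooth closed balls.
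\end{proposition}

The proof has three steps. We confine the failure of holonomy to balls, each lying in a single transverse chart. In each ball we then make the error radial. Finally we distribute its \(2n\) real components over disjoint spherical shells.

\subsection{The error can be confined to balls and made radial}
\textbf{Reduction to one chart.} Triangulate \(M\) so finely that \(f\) maps each closed top simplex \(\sigma\) into the domain of a transverse chart \(h_\sigma\) of \(\cF\). Transversality to \(\cF\) is an open invariant relation, and any lift of \(\Phi\) to \(TQ\) is a formal solution. Apply (H1) to the \((2n-1)\)-skeleton, relative to \(\partial M\), and cut off the homotopy away from the skeleton. The pair is now holonomic near the skeleton. Since the homotopy is \(C^0\)-small, each \(\sigma\) is still mapped into the domain of \(h_\sigma\).

Choose a smooth closed ball \(\mathbb B\) in the interior of \(\sigma\), so large that the pair is holonomic near \(\sigma\setminus\operatorname{int}\mathbb B\). On \(\mathbb B\) put
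\[
                 g=h_\sigma\circ f,\qquad \Psi=dh_\sigma\circ\Phi .
\]
Then \(g\) maps \(\mathbb B\) to \(\C^n\), and \(\Psi\) is a \(\C^n\)-valued one-form which is an isomorphism at each point. Its components are a basis of \((1,0)\)-forms for \(J_\Phi\), and \(\Psi=dg\) near \(\partial\mathbb B\). From now on we deform \((g,\Psi)\) relative to a neighborhood of \(\partial\mathbb B\), keeping \(\Psi\) invertible. This deforms the almost complex structure on \(M\), and \(Q\) is no longer needed.

\textbf{Immersing the concentric spheres.} Identify \(\mathbb B\) with the unit ball and let \(t\) be the radius. After a homotopy, \(\Psi\) is constant near the origin and \(g\) is the corresponding linear map there. Thus \(\Psi=dg\) outside the interior of a shell \(S\times[t_0,t_1]\), where \(S=S^{2n-1}\), and also near the two boundary spheres of the shell.

Restricting \(g\) and \(\Psi\) to the spheres \(S\times\{t\}\) gives a path of formal immersions \(S\to\C^n\) which is genuine near its ends. By (H2) it is homotopic, relative to a neighborhood of the ends, to a path of immersions. We may take the new path smooth in \(t\), since immersions form an open set. The remaining vector \(\Psi(\partial_t)\) only has to lie on a specified side of the hyperplane \(\Psi(TS)\). This condition is convex, so a partition of unity extends the vector along the homotopy without changing it near the ends. We have arranged that \(\Psi\) and \(dg\) agree on \(TS\). Hence
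\begin{equation}\label{eq:radial}
                           \Psi=dg+u\,dt,
\end{equation}
where \(u\) is a smooth \(\C^n\)-valued function with compact support in the interior of the shell.

\subsection{One coordinate at a time}
The last step is the one-dimensional averaging device of convex integration \cite{gromov}. The idea of concentrating the defect of a formal solution in disjoint standard pieces also underlies the wrinkling method of Eliashberg and Mishachev \cite{wrinkling}.

Let \(e_1,\dots,e_{2n}\) be the real basis of \(\C^n\) formed by the standard vectors and their multiples by \(i\). Write \(u=\sum u_je_j\) with \(u_j\) real. Choose smooth real functions \(\rho_1,\dots,\rho_{2n}\) of period one and mean one, with pairwise disjoint supports. Let \(P_j\) be a primitive of \(1-\rho_j\). It is periodic, hence bounded. For \(\lambda>0\) define
\[
 g_\lambda=g+\frac1\lambda\sum_jP_j(\lambda t)\,u_je_j,\qquad
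 \Psi_\lambda=dg_\lambda+\sum_j\rho_j(\lambda t)\,u_je_j\,dt .
\]
Differentiating and using \eqref{eq:radial} gives
\[
              \Psi_\lambda=\Psi+\frac1\lambda\sum_jP_j(\lambda t)\,du_j\,e_j .
\]
For large \(\lambda\), the segment from \(\Psi\) to \(\Psi_\lambda\) therefore consists of invertible forms. It is constant outside the support of \(u\).

Near any point, all but at most one of the functions \(\rho_j(\lambda t)\) vanish identically. So \(n-1\) of the complex components of \(\Psi_\lambda\) are differentials of components of \(g_\lambda\). The remaining one differs from a differential by a real or a purely imaginary multiple of \(dt\). After reordering the components, and multiplying the last by \(-i\) if necessary, we obtain \eqref{eq:normal}. Doing this in each ball proves Proposition~\ref{prop:coframe}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lift}, the bundle \((TM,J_0)\) is normal to a \(\Gamma_n\)-structure. Its graph gives a map \(f:M\to Q\) and a complex isomorphism \(\Phi:(TM,J_0)\to f^*\nu\), both of which may be taken smooth after a homotopy. Then \(J_\Phi=J_0\), and Proposition~\ref{prop:coframe} applies. Since \(M\) is connected, an ambient isotopy moves the finitely many disjoint balls into \(O\). Transport by this isotopy preserves both the homotopy class and the form \eqref{eq:normal}.
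\end{proof}

\section{The lift over the top cell}\label{sec:lift}
We now prove Proposition~\ref{prop:lift}. The framework is that of Qian and Tang \cite[Sections~2--5]{qian-tang}. From them we take the single stable obstruction, its rational refinement, the foliation used to test it, and the injectivity argument in Section~\ref{sec:vanish}. The use of the normalizer and the transfer goes back to Milnor \cite{milnor}. Qian and Tang detect their class on coordinate tori, by an algebraic lemma which is sharp and stops below the top cell \cite[Lemma~4.2]{qian-tang}. We replace that step by the symmetry that follows from Proposition~\ref{prop:weights}. Since the range of degrees changes, we give the whole argument.

\subsection{A single obstruction class}\label{sec:class}
Regard a map \(X\to BU\) as a virtual bundle of rank \(n\). A \emph{lift} of it through \(B\Gamma_n\to BU\) is a \(\Gamma_n\)-structure together with a stable isomorphism from its normal bundle to this virtual bundle. Stably isomorphic bundles of rank \(n\) over a complex of dimension at most \(2n\) are isomorphic. It therefore suffices to find a lift. The homotopy fiber \(\bar F\) of \(B\Gamma_n\to BU\) is \(n\)-connected, by Theorem~\ref{thm:adachi} and the fibration \(F_n\to\bar F\to U/U(n)\).

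Let \(\mathcal C\) be the local system of spectra on \(BU\) given by the fiberwise cofiber of \(\Sigma^\infty_+\bar F\to\mathbb S\). The map \(e:\mathbb S\to\mathcal C\) is the stable cohomotopy Euler class. A lift over \(X\) gives a nullhomotopy of \(e\) over \(X\). Conversely, a fibration with \(r\)-connected fibers over a complex of dimension at most \(2r+1\) has a section if this class vanishes \cite[Corollary~3.5]{klein-williams}. Let \(\cA=\tau_{\le2n}\mathcal C\) be the fiberwise truncation. Its homotopy groups lie in degrees \(n+2,\dots,2n\). Over a complex of dimension at most \(2n\), the class \(e\) vanishes as soon as its image in \(\cA\) does. We denote this image by \(e\) as well.

For maps \(Y\to X\to BU\), write \(H^k(X,Y;\cA)\) for \(\pi_{-k}\) of the spectrum of relative sections. The Postnikov layers of \(\cA\) are constant because \(BU\) is simply connected. Hence
\begin{equation}\label{eq:postnikov}
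 H^{k+j}(X,Y;\pi_j\cA)=0\ \text{ for all }j
 \quad\Longrightarrow\quad H^k(X,Y;\cA)=0 .
\end{equation}
The same holds for any local system with finitely many nonzero homotopy groups.

A \emph{trivialization} over \(X\) is a homotopy class of nullhomotopies of the section \(e\) of \(\cA\). Concordant lifts give the same trivialization. The obstruction to extending a trivialization from \(Y\) to \(X\) lies in \(H^0(X,Y;\cA)\), and the ambiguity is governed by \(H^{-1}(X,Y;\cA)\). Thus \eqref{eq:postnikov} has the following consequence.

\begin{lemma}\label{lem:descend}
If \(H_j(X,Y;\Z)=0\) for \(j\le2n\), restriction is a bijection from trivializations over \(X\) to trivializations over \(Y\).
\end{lemma}

\textbf{The rational refinement.} Let \(T\) be the circle and let \(D\) be the group of roots of unity with the discrete topology. Put \(\cN_m=T^m\rtimes\mathfrak S_m\). For \(K=T^m\) or \(\cN_m\), let \(K_0\) be \(D^m\) or \(D^m\rtimes\mathfrak S_m\), respectively. The map \(BK_0\to BK\) is a homology isomorphism modulo every prime. The space \(BK_0\) is rationally acyclic, since \(K_0\) is locally finite.

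Set \(\cL=\operatorname{Hom}(\mathbb S_\Q,\cA)\). This is a rational local system with homotopy groups in degrees \(n+1,\dots,2n\). For any map \(BK\to BU\), both arrows in
\[
 H^0(BK,BK_0;\cA)\longleftarrow H^0(BK,BK_0;\cL)\longrightarrow H^0(BK;\cL)
\]
are isomorphisms. Indeed, the integral homology of the pair is uniquely divisible. The relative section spectrum of \(\cA\) is therefore rational, and is unchanged by \(\operatorname{Hom}(\mathbb S_\Q,-)\). This handles the first arrow. For the second, \eqref{eq:postnikov} gives \(H^{-1}(BK_0;\cL)=H^0(BK_0;\cL)=0\).

A trivialization \(s\) over \(BK_0\) thus has a natural obstruction class
\[
                         o(K,s)\in H^0(BK;\cL),
\]
which vanishes exactly when \(s\) extends to \(BK\). The linear action of the discrete group \(D^n\rtimes\mathfrak S_n\) on the germ \((\C^n,0)\) lifts the standard bundle over its classifying space. Call the resulting trivialization \(s_{\rm lin}\). Our aim is to show that \(o(\cN_n,s_{\rm lin})=0\).

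\subsection{A linear foliation and its trivialization}\label{sec:foliation}
Let \(\Omega\subset\C^{2n}\) be the set of points with at most \(n\) vanishing coordinates. Its complement is a union of subspaces of complex codimension \(n+1\), so \(\Omega\) is \(2n\)-connected. Call a complex \(2n\times n\) matrix \(W\) \emph{generic} if all its maximal minors are nonzero. For such \(W\), the commuting vector fields
\[
                  \sum_{i=1}^{2n}W_{ij}\,z_i\frac{\partial}{\partial z_i}\qquad(1\le j\le n)
\]
are independent on \(\Omega\). They span a holomorphic foliation \(\cF_W\) of codimension \(n\), with an exact sequence of bundles
\begin{equation}\label{eq:euler}
       0\longrightarrow\C^n\longrightarrow\C^{2n}\longrightarrow\nu_W\longrightarrow0 .
\end{equation}
Diagonal matrices preserve the foliation and act on this sequence, trivially on its first term.

Suppose that \(K\) is a discrete group acting by diagonal matrices, or that \(W\) is integral and \(K=T^n\) acts through \(W:T^n\to T^{2n}\). Then the homotopy quotient \(\Omega\hq K=EK\times_K\Omega\) carries a \(\Gamma_n\)-structure. Its charts are the transverse charts of \(\cF_W\), taken in local trivializations over \(BK\). The transition germs are continuous in the sheaf topology. This is clear for discrete \(K\), and for \(T^n\) it holds because elements near the identity move points within their plaques.

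By \eqref{eq:euler}, this structure lifts the virtual bundle associated with the virtual representation \(\C^{2n}-\C^n\). The map \(\Omega\hq K\to BK\) is \((2n+1)\)-connected, so Lemma~\ref{lem:descend} yields a trivialization over \(BK\). It is natural in \(K\). For \(K=D^{2n}\), call it \(s_W\) and put
\[
                 \eta_W=o(T^{2n},s_W)\in H^0(BT^{2n};\cL).
\]

\begin{lemma}\label{lem:restrict}
The restriction of \(\eta_W\) to the first \(n\) circle factors is \(o(T^n,s_{\rm lin})\). If \(W\) is integral, the pullback of \(\eta_W\) along \(W:T^n\to T^{2n}\) is zero.
\end{lemma}

\begin{proof}
The first \(n\) factors fix the point \((0,\dots,0,1,\dots,1)\). This point gives a section of \(\Omega\hq D^n\to BD^n\). The slice \(\C^n\times\{(1,\dots,1)\}\) is an invariant transversal with the standard linear action, and it splits \eqref{eq:euler} at that point \(T^n\)-equivariantly. The splitting identifies the virtual bundle over \(BT^n\) with the standard one, and the restriction of \(s_W\) with \(s_{\rm lin}\).

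For the action through \(W\), the lift over \(\Omega\hq D^n\) is pulled back from \(\Omega\hq T^n\). Its trivialization therefore extends to \(BT^n\).
\end{proof}

\subsection{The trivialization does not depend on the weights}\label{sec:weights}
We first add line bundles to Theorem~\ref{thm:adachi}. Let \(\Gamma_{k,r}\) be the groupoid of germs, at points \((0,y)\in\C^r\times\C^k\), of biholomorphisms
\begin{equation}\label{eq:germs}
          (x,y)\longmapsto\bigl(g_1(y)x_1,\dots,g_r(y)x_r,\varphi(y)\bigr).
\end{equation}
A \(\Gamma_{k,r}\)-structure is a \(\Gamma_k\)-structure with \(r\) line bundles whose transition functions are holomorphic in the transverse coordinates. A \emph{framing} is a continuous trivialization of the normal bundle of rank \(k\) and of each line bundle.

\begin{lemma}\label{lem:lines}
For \(0\le j\le k\), every framed \(\Gamma_{k,r}\)-structure on \(S^j\) extends, with its framing, over the ball \(\mathbb B^{j+1}\).
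\end{lemma}

\begin{proof}
For \(j=0\) this follows from the connectedness of \(\C^k\) and of \((\C^*)^r\times GL_k(\C)\). Let \(j\ge1\). The structure is induced by a map \(f:S^j\to Q\) to its graph, and the germs \(g_i\) define transversely holomorphic line bundles on \(Q\). A homotopy of \(f\) gives a framed concordance.

Let \(\nu\) be the normal bundle of the foliation on \(Q\). Consider the open condition that \(df\) induce an injective complex-linear map \(TS^j\otimes\C\to f^*\nu\). Both bundles are trivial and \(j\le k\), so there is a formal solution covering \(f\). If the derivative is fixed on a hyperplane and satisfies the condition there, the image of the last vector must avoid a complex subspace of dimension \(j-1\le k-1\) in \(\nu\). Hence the condition is ample, and by (H3) we may assume that \(f\) satisfies it.

Extend \(f\) to the total space of the real vector bundle \(f^*\nu/TS^j\), so that it is transverse to the foliation along the zero section. A neighborhood of the zero section becomes a complex \(k\)-manifold. In it \(S^j\) is totally real and the \(r\) line bundles are holomorphic. The squared distance to \(S^j\) is strictly plurisubharmonic near \(S^j\), so a thin tubular neighborhood is Stein. There, by the exponential sequence, the given trivializations of the line bundles are homotopic to holomorphic ones. In these holomorphic trivializations every \(g_i\) equals one. We are left with a framed \(\Gamma_k\)-structure on \(S^j\), which extends by Theorem~\ref{thm:adachi}.
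\end{proof}

\begin{proposition}\label{prop:weights}
For all generic \(W\) and \(W'\), the trivializations \(s_W\) and \(s_{W'}\) over \(BD^{2n}\) are equal.
\end{proposition}

\begin{proof}
\textbf{A small model for the classifying space.} Put \(G=D^{2n}\). Let \(P\) be the cone on the discrete set \(D\), a graph with an action of \(D\). Map it to \(\C\) by sending the apex to zero and each edge to the radius ending at its root of unity. Let \(Z\subset P^{2n}\) be the subcomplex of points with at most \(n\) coordinates outside \(D\). We obtain a continuous \(G\)-map \(Z\to\Omega\).

Consider a cell of \(Z\) whose coordinates in \(I\) are at the apex, and which has \(j\) coordinates in open edges. Its stabilizer is \(D^I\), its dimension is \(j\), and
\begin{equation}\label{eq:cells}
                                j\le n-|I| .
\end{equation}
There are finitely many orbits of cells.

The pair \((P\hq D,D\hq D)\) is equivalent to \((BD,\mathrm{pt})\). By the K\"unneth theorem, the chain complex of \((BG,Z\hq G)\) is equivalent to a sum of tensor powers \(\widetilde C_*(BD)^{\otimes r}\) with \(r\ge n+1\). The reduced homology of \(BD\) is \(\Q/\Z\) in positive odd degrees and zero otherwise. Since \(\Q/\Z\otimes\Q/\Z=0\) and \(\operatorname{Tor}(\Q/\Z,\Q/\Z)=\Q/\Z\), the homology of the \(r\)-th power begins in degree \(2r-1\ge2n+1\). By Lemma~\ref{lem:descend}, it suffices to show that the two lifts are concordant over \(Z\hq G\).

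\textbf{Invariant structures.} An invariant \(\Gamma_n\)-structure on a \(G\)-space consists of charts \(h_a\) and germs \(\gamma_{ba}(g,z)\) taking \(h_a(z)\) to \(h_b(gz)\), continuous in \(z\), with
\[
              \gamma_{cb}(g',gz)\,\gamma_{ba}(g,z)=\gamma_{ca}(g'g,z).
\]
It has an equivariant normal bundle, and it induces a \(\Gamma_n\)-structure on the homotopy quotient. All our stabilizers have the form \(D^I\). Call the structure \emph{linear} if each point with stabilizer \(D^I\) lies in a \(D^I\)-invariant chart domain, with values in \(\C^I\oplus\C^{n-|I|}\), on which \(\gamma_{aa}(g,\cdot)\) is the germ of \(g\oplus1\) for every \(g\in D^I\).

The structures induced on \(Z\) by \(\cF_W\) and \(\cF_{W'}\) are linear. Indeed, at a point of \(\Omega\) whose zero coordinates form the set \(I\), fix the values of \(n\) nonzero coordinates. By genericity this defines a transversal. The local projection to it along the leaves commutes with \(D^I\), and gives the required chart.

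Generic matrices form the complement of a complex hypersurface, so \(W\) and \(W'\) are joined by a path of them. Along this path, \eqref{eq:euler} defines a \(G\)-bundle \(\nu\) on \(Z\times[0,1]\), stably identified with \(\C^{2n}-\C^n\). At a point with stabilizer \(D^I\), its fiber is the sum of \(\C^I\) and a trivial representation. We extend the two given structures to a linear invariant structure on \(Z\times[0,1]\) with normal bundle \(\nu\). Passing to the homotopy quotient then gives the concordance of lifts.

\textbf{Extension over one orbit of cells.} We proceed by increasing dimension. By \eqref{eq:cells}, the next orbit has the form \(G/D^I\times\mathbb B^{j+1}\), where \(j\le k=n-|I|\). Its attaching map sends \(S^j\) into the fixed set of \(D^I\). A chart that is linear for a larger stabilizer is also linear for \(D^I\), so the image of \(S^j\) is covered by such charts.

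On the fixed set these charts take values in \(0\oplus\C^k\). The cocycle identity shows that the transition germs \(\gamma_{ba}(1,z)\) commute with \(D^I\) there. Comparing Taylor coefficients shows that they have the form \eqref{eq:germs}. We therefore have a \(\Gamma_{k,|I|}\)-structure on \(S^j\). Over the ball, \(\nu\) splits into its weight bundles for \(D^I\), and trivializing them frames this structure. Lemma~\ref{lem:lines} extends it over the ball with this framing. We take the extension to be a product on a collar of \(S^j\).

The germs \eqref{eq:germs} commute with \(D^I\). Hence the extension, with \(D^I\) acting linearly in its charts, induces a linear invariant structure on \(G/D^I\times\mathbb B^{j+1}\). On the collars it agrees with the pullback of the previous structure under the equivariant collar retraction. The two structures glue along these open sets. Linearity and the identification of the normal bundle with \(\nu\) are preserved, which completes the induction.
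\end{proof}

\subsection{Symmetry forces the obstruction to vanish}\label{sec:vanish}
By Proposition~\ref{prop:weights}, the class \(\eta=\eta_W\) is independent of \(W\). The group \(\mathfrak S_{2n}\) acts over \(BU\) on the pair \((BT^{2n},BD^{2n})\), by deck transformations. A permutation \(\sigma\) carries \(\cF_W\) and its sequence \eqref{eq:euler} to those of \(\sigma W\). It therefore carries \(s_W\) to \(s_{\sigma W}\), and \(\eta\) is invariant.

Since \(\cL\) is rational, an invariant class descends along the finite covering \(BT^{2n}\to B\cN_{2n}\). The map \(B\cN_{2n}\to BU\) is a rational cohomology isomorphism through degree \(4n+1\). By \eqref{eq:postnikov}, we conclude that \(\eta\) is the pullback of a class
\[
                             \omega\in H^0(BU;\cL).
\]

\textbf{One torus detects \(\omega\).} For \(1\le j\le n\), let \(c_j(W)\) be the \(j\)-th elementary symmetric function of the \(2n\) linear forms \((Wx)_i\) in \(x=(x_1,\dots,x_n)\). The condition that \(c_1(W),\dots,c_n(W)\) have no common nonzero complex root is Zariski open in \(W\). It holds when \(W\) is the identity matrix followed by zero rows. Hence some generic integral \(W\) satisfies it. For this \(W\), the ring \(H^*(BT^n;\Q)=\Q[x]\) is a free module over the polynomial ring on the \(c_j(W)\). Choose a homogeneous basis \(u_\alpha\) containing \(1\), with cohomological degrees \(d_\alpha\).

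Let \(f_W:BT^n\to BU\) be the map induced by \(W\). In degrees at most \(2n+1\), the cohomology of \(BU\) involves only \(c_1,\dots,c_n\). Thus for every rational vector space \(E\), the map
\[
 \bigoplus_\alpha H^{j-d_\alpha}(BU;E)\longrightarrow H^j(BT^n;E),\qquad
 (v_\alpha)\longmapsto\sum_\alpha u_\alpha f_W^*v_\alpha
\]
is an isomorphism for \(j\le2n+1\). Rational spectra are \(H\Q\)-modules, so the same formula defines a natural map of section spectra for every rational local system on \(BU\). The layers of \(\cL\) lie in degrees at most \(2n\). For each layer, the cofiber of this map therefore has no homotopy in nonnegative degrees, and the same follows for \(\cL\). The map is then an isomorphism on \(H^0\). Its restriction to the summand indexed by \(1\) is \(f_W^*\), which is consequently injective on \(H^0(BU;\cL)\).

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
The second assertion of Lemma~\ref{lem:restrict} gives \(f_W^*\omega=0\). Hence \(\omega=0\) and \(\eta=0\). The first assertion now gives \(o(T^n,s_{\rm lin})=0\). Restriction along the finite covering \(BT^n\to B\cN_n\) is injective for rational coefficients, so \(o(\cN_n,s_{\rm lin})=0\). In particular, \(e\) vanishes over \(B\cN_n\).

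Let \(\xi\) be a bundle of rank \(n\) over a finite complex \(X\) of dimension at most \(2n\). Let \(X'\to X\) be the associated bundle with fiber \(U(n)/\cN_n\). The map \(X'\to BU\) factors through \(B\cN_n\), so \(e\) vanishes over \(X'\). The fiber is a closed manifold of Euler characteristic one. Hence the fiberwise Becker--Gottlieb transfer \cite{becker-gottlieb}, followed by the projection, has degree one on each sphere fiber and is an equivalence. It follows that \(H^0(X;\cA)\to H^0(X';\cA)\) is injective. Thus \(e\) vanishes over \(X\), and Section~\ref{sec:class} provides the \(\Gamma_n\)-structure.
\end{proof}

\section{An obstruction to the last coordinate}\label{sec:sharp}
Tang and Yan \cite{tang-yan} considered the problem of extending a complex structure from an open subset of \(S^6\). The following example shows that an obstruction to extension occurs under the hypotheses of Proposition~\ref{prop:coframe}, in every dimension.

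\begin{proposition}\label{prop:sharp}
For \(n\ge2\), form the interior connected sum
\[
        V=\mathbb B^{2n}\mathbin{\#}(S^1\times S^{2n-1})\mathbin{\#}(S^2\times S^{2n-2}),
\]
where \(\mathbb B^{2n}\) is the closed unit ball in \(\C^n\). The standard complex structure near \(\partial V\) extends to an almost complex structure with the form \eqref{eq:normal} near every point of \(V\). It has no integrable extension.
\end{proposition}

\begin{proof}
A product of two spheres is a Euclidean hypersurface. Taking ambient connected sums, we embed \(V\) in \(\mathbb R^{2n+1}\) so that it agrees with the flat ball near its boundary. The Gauss map of a closed hypersurface of even dimension has degree equal to half the Euler characteristic. Closing \(V\) and the flat ball by the same cap shows that the Gauss map of \(V\) has relative degree \((\chi(V)-1)/2=0\). It is therefore homotopic to a constant, relative to a collar. So the standard coframe near \(\partial V\) extends over \(V\). Extend the coordinate functions smoothly, and apply Proposition~\ref{prop:coframe} with \(Q=\C^n\) foliated by points.

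Suppose that an integrable extension exists. Then \(V\) has connected strictly pseudoconvex boundary, and functions holomorphic near the boundary extend holomorphically to \(V\) \cite{kohn-rossi}. The coordinates extend to a holomorphic map \(F:V\to\C^n\) which is the identity on a collar \(r\le|z|\le1\). By the maximum principle, \(|F|\le r\) off the collar. Hence \(F\) is a proper map of degree one from the interior of \(V\) to the open ball. It is thus biholomorphic over the complement of an analytic set of codimension at least two. That complement is simply connected. Its preimage is the complement of a proper analytic subset of the interior of \(V\), so its fundamental group surjects onto \(\pi_1(V)\). This contradicts \(\pi_1(V)=\Z\).
\end{proof}

\textbf{What is left of Yau's problem.} On a closed almost complex manifold, Theorem~\ref{thm:main} solves all the integrability equations except the single equation \(\bar\partial a\wedge\bar\partial t=0\). Proposition~\ref{prop:sharp} shows that this equation cannot be solved under the hypotheses of Proposition~\ref{prop:coframe} alone. Whether it can always be solved on a closed manifold with \(n\ge3\), after changing the structure globally, is not decided by this paper.

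\end{document}
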